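\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\RFH}{\mathbf{RFH}}
\newcommand{\RFC}{\mathbf{RFC}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Magnetic invariance of Rabinowitz Floer homology]
{Magnetic invariance of Rabinowitz Floer homology\\ by a single continuation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

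\begin{abstract}
Bae and Frauenfelder proved that above Ma\~n\'e's critical value a magnetic field does not
change the Rabinowitz Floer homology of an energy level. Their isomorphism is a composition of
many continuation maps, each belonging to a small change of the field. We give a shorter proof
in which the field is switched on in one step. We rescale the metric on the loop space by a
factor depending on the Lagrange multiplier. The action then satisfies a differential
inequality of Gronwall type, which bounds the action, the energy and the multiplier.
\end{abstract}
\maketitle

\section{Introduction}

The Rabinowitz Floer homology of an energy hypersurface \cite{CF09} is built from a Lagrange
multiplier functional which detects closed characteristics of all periods at once. For unit
cotangent bundles it is determined by the free loop space. Throughout, $N$ is a closed
connected manifold with free loop space $\LL_N$, the form $\lambda=p\,dq$ is the Liouville form
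on $\tau:T^*N\to N$, and $\om_0=d\lambda$. Coefficients are in $\Z_2$.

\begin{Thm}[Abbondandolo--Schwarz \cite{AS09}, Cieliebak--Frauenfelder--Oancea \cite{CFO}]
\label{thm:untwisted}
The unit cotangent bundle $ST^*N$ of a Riemannian metric satisfies
\[
\RFH_*(ST^*N,\om_0)\cong
\begin{cases}
\mathrm H_*(\LL_N), & *>1,\\
\mathrm H^{1-*}(\LL_N), & *<0.
\end{cases}
\]
\end{Thm}

The same papers determine the groups in degrees $0$ and $1$, where the Euler class enters.

Now fix a metric $g$, a potential $U:N\to\R$, and a closed $2$-form $\sigma$ on $N$ whose lift
$\widetilde\sigma$ to the universal cover $\widetilde N$ is exact. We consider the twisted
symplectic form and the energy levels
\[
\om_\sigma=\om_0+\tau^*\sigma,\qquad
\Sigma_k=\{(q,p)\in T^*N: \tfrac12|p|_g^2+U(q)=k\}.
\]

\begin{Def}
With $g$ and $U$ lifted to $\widetilde N$, the \emph{Ma\~n\'e critical value} is
\[
c(g,\sigma,U)=\inf_{d\theta=\widetilde\sigma}\ \sup_{q\in\widetilde N}
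\Big(\tfrac12|\theta_q|_g^2+U(q)\Big).
\]
\end{Def}

Cieliebak, Frauenfelder and Paternain \cite{CFP} defined the Rabinowitz Floer homology of
$\Sigma_k$ for $k>c(g,\sigma,U)$. Merry computed it by comparing the Floer complex with the
Morse complex of the free period Lagrangian action.

\begin{Thm}[Merry \cite{Mer}]\label{thm:merry}
If $k>c(g,\sigma,U)$, then $\RFH_*(\Sigma_k,\om_\sigma)\cong\RFH_*(ST^*N,\om_0)$.
\end{Thm}

Bae and Frauenfelder explained this by an invariance theorem, which reduces the computation to
Theorem~\ref{thm:untwisted}. Our purpose is to give a simpler proof of their result.

\begin{Thm}[Bae--Frauenfelder {\cite[Theorem 1.4]{BF}}]\label{thm:main}
Let $k>c(g,\sigma,U)$, and suppose that the Rabinowitz action functionals of $\Sigma_k$ for
$\om_0$ and for $\om_\sigma$ are Morse--Bott. Then there is a continuation map
\[
\Psi:\RFC_*(\Sigma_k,\om_0)\to\RFC_*(\Sigma_k,\om_\sigma)
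\]
which induces an isomorphism $\RFH_*(\Sigma_k,\om_0)\cong\RFH_*(\Sigma_k,\om_\sigma)$.
\end{Thm}

The difficulty is a circular estimate. Along a continuation trajectory the Lagrange multiplier
$\eta$ is bounded in terms of the energy, while the energy is bounded only in terms of
$\sup|\eta|$. In \cite{BF} the circle is broken by cutting the path
$\om_r=\om_0+r\tau^*\sigma$ into steps so short that one bound can be absorbed in the other.
Subdivisions of this kind also occur in \cite{CFP,AF,FMP}. One then has to meet several
smallness conditions and to make the intermediate functionals $\A_r$ nondegenerate.

We take an arbitrary path $r(s)$ and change the metric instead. Up to a perturbation used for
transversality, our continuation equation is
\[
\p_sw=\big(1+\dot r(s)^2\eta^2\big)\,\nabla\A_{r(s)}(w).
\]
The factor equals $1$ wherever $r$ is constant, so the two complexes are the usual ones. Where
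$r$ moves, it makes the gain in action along the gradient large enough to absorb the term that
caused the circle. Nothing has to be small, and no intermediate complex is needed. The
constants are the same for all free homotopy classes.

Weighting the gradient by the size of the point goes back to Cerami's compactness condition
\cite{Cer}. A different modification, of the functional rather than of the metric, was used by
Macarini, Merry and Paternain \cite{MMP} to obtain monotone continuation maps. Like \cite{BF},
we rely on a linear isoperimetric inequality and on the multiplier estimate of \cite{CF09}.
Both are proved below in the form we need, and so is the $C^0$-bound for the loops. We quote
only the local analysis of Floer theory, which is listed in Section~\ref{sec:complex}.

\section{Continuation in Morse homology on a noncompact manifold}\label{sec:morse}

The main estimate uses only the chain rule, so we first state it for a smooth family of
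functions $f_r$, $r\in[0,1]$, on a manifold $X$ which may be infinite dimensional. Let
$r:\R\to[0,1]$ be smooth, let $g_s$ be Riemannian metrics on $X$, let $P_s$ be vector fields,
and let $\eta:X\to\R$ be a smooth function. Gradients and norms at time $s$ refer to $g_s$.
We assume that
\begin{equation}\label{eq:L}
\|d\eta\|\le1,\qquad |\dot r(s)|+\|P_s\|\le L\chi(s),
\end{equation}
where $\chi$ is the characteristic function of a set of measure at most $L$. Consider the
equation
\begin{equation}\label{eq:flow}
\p_sw=m\,\nabla f_{r(s)}(w)+P_s(w),\qquad m=1+\dot r(s)^2\eta(w)^2 .
\end{equation}
For $P=0$ this is the ordinary continuation equation for the metrics $g_s/m$. The term $P$
will serve only to achieve transversality.

\begin{Prop}\label{prop:gronwall}
Suppose that there are $\epsilon,C_0>0$ such that, for all $s$ and with $r=r(s)$,
\begin{gather}
|\p_rf_r|\le C_0\big(|\eta|+\|\nabla f_r\|\big),\label{eq:hyp1}\\
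\|\nabla f_r\|\le\epsilon\quad\Longrightarrow\quad|\eta|\le C_0\big(|f_r|+1\big).
\label{eq:hyp2}
\end{gather}
Let $w:\R\to X$ solve \eqref{eq:flow}, and put $a(s)=f_{r(s)}(w(s))$ and
$\gamma(s)=\|\nabla f_{r(s)}(w(s))\|$. Then
\begin{equation}\label{eq:mono}
\arsinh a(s)\le\arsinh a(s')+D\qquad\text{for all }s\le s',
\end{equation}
where $D$ depends only on $\epsilon,C_0,L$. If $a\to a_\pm$ and $\gamma\to0$ as
$s\to\pm\infty$, then $\sup|a|$, the energy $E=\int_\R m\gamma^2\,ds$ and $\sup|\eta(w)|$ are
bounded in terms of $\epsilon,C_0,L$ and $\max|a_\pm|$.
\end{Prop}

\begin{proof}
\textbf{Step 1:} \emph{The differential inequality.}
Distinguishing the cases $\gamma\le\epsilon$ and $\gamma>\epsilon$, we get from
\eqref{eq:hyp2}
\[
|\eta|\le C_0(|a|+1)+\epsilon^{-1}|\eta|\gamma .
\]
Insert this into \eqref{eq:hyp1} and use $|\dot r\eta|\le\sqrt m$ and $1\le\sqrt m$. With
constants $C_1,C_2$ depending only on $\epsilon,C_0,L$, we obtain
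\[
|\dot r\,\p_rf_r|+\gamma\|P_s\|
\le C_1\chi\cdot\big(1+|a|+\sqrt m\,\gamma\big)
\le\tfrac12m\gamma^2+C_2\chi\sqrt{1+a^2}.
\]
Since $\dot a=m\gamma^2+\langle\nabla f_r,P_s\rangle+\dot r\,\p_rf_r$, it follows that
\begin{equation}\label{eq:key}
\dot a\ \ge\ \tfrac12m\gamma^2-C_2\chi\sqrt{1+a^2}.
\end{equation}

\textbf{Step 2:} \emph{Action and energy.}
By \eqref{eq:key} we have $\frac d{ds}\arsinh a\ge-C_2\chi$, which gives \eqref{eq:mono} with
$D=C_2L$. In particular $\arsinh a(s)$ lies between $\arsinh a_--D$ and $\arsinh a_++D$.
Integrating \eqref{eq:key} now yields $\frac12E\le a_+-a_-+D\sup\sqrt{1+a^2}$.

\textbf{Step 3:} \emph{The function $\eta$.}
Given $s$, let $s_0\le s$ be the last time at which $\gamma\le\epsilon$. On $(s_0,s)$ we have
$|\dot\eta|\le m\gamma+L\chi\le m\gamma^2/\epsilon+L\chi$. Applying \eqref{eq:hyp2} at $s_0$,
we conclude that
\[
|\eta(w(s))|\le C_0(\sup|a|+1)+E/\epsilon+L^2.\qedhere
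\]
\end{proof}

\section{Rabinowitz Floer homology}

From now on $k>c(g,\sigma,U)$. Choose $k'<k$ and a primitive $\theta$ of $\widetilde\sigma$
with $\frac12|\theta|_g^2+U\le k'$. All norms and lengths on $N$ and $\widetilde N$ will refer
to the Jacobi metric $2(k-U)g$. Then
\begin{equation}\label{eq:kappa}
\Sigma_k=\{|p|=1\},\qquad \kappa:=\sup|\theta|\le\max_N\sqrt{\frac{k'-U}{k-U}}<1 .
\end{equation}
We write $\om_r=\om_0+r\tau^*\sigma$ for $r\in[0,1]$, so that $\om_1=\om_\sigma$. These forms
vanish on spheres because $\widetilde\sigma$ is exact.

\subsection{The magnetic term}

Merry \cite{Mer} observed that $\sigma$ also vanishes on tori. The next lemma contains this
fact together with a version of the linear isoperimetric inequality of \cite{BF} that has no
additive constant. The averaging in its proof is modelled on the homogenization of
quasimorphisms, compare \cite{BG}.

\begin{Lemma}[Linear isoperimetric inequality]\label{lem:S}
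There is a function $S:\LL_N\to\R$ such that
\[
|S(q)|\le\kappa\int_0^1|\dot q|\,dt\qquad\text{and}\qquad
S(q_1)-S(q_0)=\int_{[0,1]\times S^1}u^*\sigma
\]
for every loop $q$ and every homotopy $u$ from a loop $q_0$ to a loop $q_1$.
\end{Lemma}

\begin{proof}
Regard $q$ as a $1$-periodic map on $\R$ and set
\[
S(q)=\sup_{\widetilde q}\ \limsup_{j\to\infty}\ \frac1j\int_{[0,j]}\widetilde q^{\,*}\theta,
\]
where $\widetilde q:\R\to\widetilde N$ runs through the lifts of $q$. The inequality is
immediate. Lifting $u$ to $[0,1]\times\R$ gives a bijection
$\widetilde q_0\leftrightarrow\widetilde q_1$ between the lifts of $q_0$ and those of $q_1$.
By Stokes' theorem on $[0,1]\times[0,j]$,
\[
\Big|\int_{[0,j]}\widetilde q_1^{\,*}\theta-\int_{[0,j]}\widetilde q_0^{\,*}\theta
-j\int_{[0,1]\times S^1}u^*\sigma\Big|\le2\kappa\,\mathrm{length}\big(u(\cdot,0)\big).
\]
Divide by $j$, take the upper limit, and then take the supremum over all lifts.
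\end{proof}

\subsection{Almost complex structures}\label{sec:J}

Put $\rho=|p|$. An $\om_0$-compatible almost complex structure $J^0$ is \emph{cylindrical} if,
outside a compact set, it is invariant under fibrewise dilation and satisfies
$d\rho\circ J^0=-\lambda$. These structures form a contractible space. Families of them are
always taken to be cylindrical outside one compact set and precompact in the
$C^\infty_{\rm loc}$-topology of this space.

We transport them to $\om_r$ by a shear. Write tangent vectors of $T^*N$ as pairs $(x,y)$ of
horizontal and vertical components, and identify $T^*N$ with $TN$. Then
\[
\om_r\big((x,y),(x',y')\big)=\langle y,x'\rangle-\langle y',x\rangle+r\sigma(x,x').
\]
Let $e$ equal $p/|p|$ for $\rho\ge1$, cut off smoothly near the zero section. Define
$\Phi_r(x,y)=(x,y+rBx)$, where
\[
2\langle Bx,x'\rangle=\sigma(x,x')-\sigma(x,e)\langle e,x'\rangle
-\sigma(x',e)\langle e,x\rangle .
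\]
Then $B$ is bounded, $\langle Bx,x'\rangle-\langle Bx',x\rangle=\sigma(x,x')$, and
$\langle Bx,e\rangle=0$ for $\rho\ge1$. Hence $\om_0(\Phi_r\cdot,\Phi_r\cdot)=\om_r$, and
$\Phi_r$ preserves $\lambda$ and, for $\rho\ge1$, also $d\rho$. We will use the
$\om_r$-compatible structures
\begin{equation}\label{eq:J}
J=\Phi_r^{-1}J^0\Phi_r,\qquad J^0\text{ cylindrical}.
\end{equation}
Fix a metric $G$ on $T^*N$ which equals $\rho|x|^2+\rho^{-1}|y|^2$ for $\rho\ge1$.

\begin{Lemma}\label{lem:J}
For $r\in[0,1]$ and $J^0$ in a family as above, the metrics $\om_r(\cdot,J\cdot)$ are uniformly
equivalent to $G$. Outside a fixed compact set,
\begin{equation}\label{eq:convex}
d\rho\circ J=-\lambda\qquad\text{and}\qquad d\lambda(u,Ju)\ge0\quad\text{for all vectors }u.
\end{equation}
\end{Lemma}

\begin{proof}
At infinity $G$ and $\om_0(\cdot,J^0\cdot)$ are both homogeneous of degree one, so they are
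uniformly equivalent. With respect to $G$, both $\Phi_r^{\pm1}-\mathrm{id}$ and $\tau^*\sigma$
have norm $O(1/\rho)$. This gives the first claim. It also shows that
$d\lambda(u,Ju)=\om_r(u,Ju)-r\tau^*\sigma(u,Ju)\ge0$ for large $\rho$. Finally,
$d\rho\circ J=-\lambda$ because $\Phi_r$ preserves $d\rho$ and $\lambda$.
\end{proof}

The decay of $\tau^*\sigma$ in a conical metric is the observation by which Cieliebak, Ginzburg
and Kerman, following Sikorav, showed that twisted cotangent bundles are geometrically bounded
\cite[Proposition 2.2]{CGK}. In particular the structures \eqref{eq:J} are geometrically
bounded, as required in \cite{CFP}. For $r=0$ they are the ones used in \cite{BF}, where the
behaviour at infinity in the twisted case is not prescribed.

\subsection{The chain complex}\label{sec:complex}

Let $H:T^*N\to\R$ be any smooth function which is constant outside a compact set, has
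$\Sigma_k$ as a regular zero level, and is negative inside and positive outside $\Sigma_k$.
The cut-off Hamiltonians of \cite{BF} are of this kind. Define $X_r$ by
$\om_r(X_r,\cdot)=-dH$. The \emph{Rabinowitz action functional} on $\LL_{T^*N}\times\R$ is
\[
\A_r(v,\eta)=\int_0^1v^*\lambda+rS(\tau\circ v)-\eta\int_0^1H(v)\,dt .
\]
By Lemma~\ref{lem:S} it agrees, up to a constant on each component, with the functional defined
in \cite{BF} by integrating $\om_r$ over a cylinder to a reference loop. Let $J_t$ be a loop of
structures \eqref{eq:J}. As in \cite{AM}, it may also depend on $\eta$, which changes nothing
below. For the metric $\int_0^1\om_r(\cdot,J_t\cdot)\,dt+d\eta^2$ we have
\[
\nabla\A_r(v,\eta)=\Big(-J_t\big(\p_tv-\eta X_r(v)\big),\ -\int_0^1H(v)\,dt\Big).
\]

Let $r\in\{0,1\}$, so that $\A_r$ is Morse--Bott. Choose a Morse function $h$ on the critical
manifold, and choose $J_t$ and a metric on the critical manifold so that the spaces of gradient
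flow lines with cascades \cite[Appendix A]{Fra} are regular. The critical points of $h$ carry
the grading $\mu$ of \cite{CF09,MP}. The trivializations defining $\mu$ for $\om_0$ and $\om_1$
correspond under $\Phi_1$, which fixes the vertical vectors. By Proposition~\ref{prop:hyp}
below and the Arzel\`a--Ascoli theorem, only finitely many critical points of $h$ have action
in a given bounded interval.

The space $\RFC_*(\Sigma_k,\om_r)$ consists of the formal sums of critical points of $h$ whose
actions are bounded above. The coefficient of $z_-$ in $\p z_+$ counts the rigid flow lines
with cascades which run from $z_-$ at $s=-\infty$ to $z_+$ at $s=+\infty$. The homology is
$\RFH_*(\Sigma_k,\om_r)$. It agrees with the limit of the action-truncated groups
\cite[Theorem A]{CF11}.

We take the following local facts from Morse--Bott Floer theory as known; see
\cite[Appendix A]{Fra} and \cite{CF09,MP,AM,Sal}.
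\begin{itemize}
\item[(F1)] On an end where the equation is autonomous, a bounded solution of finite energy
converges exponentially to a critical point. The linearized operator is Fredholm on
exponentially weighted spaces. Continuation trajectories with cascades from $z_-$ to $z_+$ have
expected dimension $\mu(z_+)-\mu(z_-)$.
\item[(F2)] A sequence of trajectories with uniform bounds on the action, the energy and all
$C^\ell$-norms has a subsequence converging to a broken trajectory.
\item[(F3)] Regular rigid trajectories can be glued. A once-broken trajectory made of such
pieces is the limit of exactly one end of the corresponding one-dimensional moduli space.
\end{itemize}

\section{The continuation homomorphism for the magnetic deformation}

We first check that Proposition~\ref{prop:gronwall} applies. The proof of \eqref{eq:hyp2}
follows the argument of \cite{CF09}, with Lemma~\ref{lem:S} in place of a contact form. It is
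the only place where $\kappa<1$ is needed.

\begin{Prop}\label{prop:hyp}
The functionals $f_r=\A_r$ satisfy \eqref{eq:hyp1} and \eqref{eq:hyp2}, with constants that are
uniform for $r\in[0,1]$ and for $J^0$ in a family as in Section~\ref{sec:J}.
\end{Prop}

\begin{proof}
Write $v=(q,p)$, $\zeta=\p_tv-\eta X_r(v)$ and $\gamma=\|\nabla\A_r(v,\eta)\|$, so that
$\gamma^2=\|\zeta\|_{L^2}^2+(\int H(v)\,dt)^2$. The letter $C$ denotes uniform constants. The
projection $V=\tau_*X_r=\p H/\p p$ is bounded and independent of $r$. We have
$\dot q=\eta V+\tau_*\zeta$, and $|\tau_*\zeta|\le C|\zeta|$ by Lemma~\ref{lem:J}. Thus
Lemma~\ref{lem:S} gives
\begin{equation}\label{eq:Sbound}
|\p_r\A_r|=|S(q)|\le\kappa|\eta|\int_0^1|V|\,dt+C\gamma ,
\end{equation}
which proves \eqref{eq:hyp1}.

On $\Sigma_k=\{|p|=1\}$ the vector $V$ is a positive multiple of $p$, so
$p(V)-\kappa|V|=(1-\kappa)|V|>0$ there. Choose $\delta>0$ such that $K=\{|H|\le\delta\}$ is
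compact and $p(V)-\kappa|V|\ge2\delta$ on $K$. Since $\frac d{dt}H(v)=dH(\zeta)$,
\[
\max_t|H(v(t))|\le\Big|\int_0^1H(v)\,dt\Big|+\int_0^1|dH(\zeta)|\,dt\le C\gamma .
\]
So there is $\epsilon>0$ such that $\gamma\le\epsilon$ forces $v$ to lie in $K$. In that case
$\int v^*\lambda$ differs from $\eta\int p(V)\,dt$ by at most $C\gamma$, and \eqref{eq:Sbound}
yields
\[
|\A_r(v,\eta)|\ge|\eta|\int_0^1\big(p(V)-\kappa|V|-|H|\big)\,dt-C\gamma
\ge\delta|\eta|-C\epsilon .
\]
This is \eqref{eq:hyp2}.
\end{proof}

A \emph{continuation datum} $\dd$ consists of a function $r:\R\to[0,1]$, cylindrical structures
$J^0_{s,t}$, and a perturbation $P=(Y,b)$. Near each end of $\R$ we require $r$ to be $0$ or
$1$ and $J^0_{s,t}$ to be the structure chosen for the corresponding complex. The vector field
$Y_{s,t}$ on $T^*N$ has compact support in $\R\times S^1\times T^*N$, and $b\in C_c^\infty(\R)$.
With $J=\Phi_{r(s)}^{-1}J^0_{s,t}\Phi_{r(s)}$ and $m=1+\dot r^2\eta^2$, equation
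\eqref{eq:flow} for $w=(v,\eta)$ reads
\begin{equation}\label{eq:cont}
\left.
\begin{aligned}
\p_sv+mJ\big(\p_tv-\eta X_{r(s)}(v)\big)&=Y_{s,t}(v)\\
\p_s\eta+m\int_0^1H(v)\,dt&=b(s)
\end{aligned}
\ \right\}
\end{equation}
We call a family of data \emph{bounded} if \eqref{eq:L} holds with one constant $L$, the fields
$Y$ vanish outside one compact subset of $T^*N$, the $J^0$ form a family as in
Section~\ref{sec:J}, and each derivative of the data is uniformly bounded on compact subsets of
$T^*N$. For such a family, fix $\rho_0>2$ so that \eqref{eq:convex} holds on
$\{\rho\ge\rho_0-1\}$ and $dH$ and $Y$ vanish on $\{\rho\ge\rho_0\}$.

\begin{Prop}\label{prop:compact}
For a bounded family of data, consider the solutions of \eqref{eq:cont} which converge at both
ends to critical points with actions in a given bounded interval. They satisfy
$\rho\circ v<\rho_0$. Their action, their energy $\int\|\p_sw\|^2ds$, the multiplier $\eta$ and
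all their derivatives are uniformly bounded.
\end{Prop}

\begin{proof}
\textbf{Step 1:} \emph{Reduction to the usual equation.}
Propositions~\ref{prop:gronwall} and~\ref{prop:hyp} bound the action, $E$ and $\eta$. Hence
$m\ge1$ is bounded, and so is $\int\|\p_sw\|^2ds$. Along a solution we introduce the new time
$\vs=\int_0^sm$, a uniformly bi-Lipschitz change of variable. Then
\begin{equation}\label{eq:repar}
\p_\vs v+J\p_tv=W,\qquad
\p_\vs\eta=\frac bm-\int_0^1H(v)\,dt,\qquad
\p_\vs s=\frac1m,
\end{equation}
where the vector field $W=\eta JX_r+Y/m$ vanishes on $\{\rho\ge\rho_0\}$.

\textbf{Step 2:} \emph{The loops stay in $\{\rho<\rho_0\}$.}
Where $\rho\circ v>\rho_0-1$, equations \eqref{eq:convex} and \eqref{eq:repar} give
\[
\p_\vs(\rho\circ v)=\lambda(\p_tv)+d\rho(W),\qquad
\p_t(\rho\circ v)=-\lambda(\p_\vs v)+\lambda(W).
\]
Therefore, locally on the cylinder,
\[
\Delta(\rho\circ v)=d\lambda(\p_\vs v,J\p_\vs v)+O(|W|+|\nabla W|)
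\ge-C\max\{\rho_0-\rho\circ v,0\}.
\]
Since $\rho\circ v\to1$ at both ends, the maximum principle gives $\rho\circ v\le\rho_0$. The
strong maximum principle then makes the inequality strict.

\textbf{Step 3:} \emph{Derivatives.}
By \eqref{eq:repar}, $\eta$ and $s$ are uniformly Lipschitz in $\vs$, and $W$ is bounded. If
$dv$ were unbounded, rescaling would produce a nonconstant holomorphic plane of finite energy
in a compact set, for a structure compatible with some $\om_r$. It would extend to a sphere of
positive $\om_r$-area, which is impossible. Elliptic bootstrapping in \eqref{eq:repar} bounds
the higher derivatives.
\end{proof}

The proposition includes the autonomous gradient flow lines, for which $\dot r=0$ and $P=0$.
So it also supplies the compactness used to define $\p$.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For a datum $\dd$, let $\NN_\dd(z_-,z_+)$ be the space of flow lines with cascades from $z_-$
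to $z_+$ in which one distinguished cascade solves \eqref{eq:cont}. The cascades before and
after it are nonconstant gradient flow lines of the two limiting functionals, taken up to time
shift.

\textbf{Step 1:} \emph{For generic $P$ these spaces are regular, of dimension
$\mu(z_+)-\mu(z_-)$.}
Linearize \eqref{eq:cont} at a solution, divide by $m$ and pass to the variable $\vs$. The
result is the usual linearized operator plus terms of order zero with compact support in $\vs$,
which come from differentiating $m$ and $P$. These terms are compact, so (F1) gives the
Fredholm property and the index.

In a unitary trivialization the operator has the form $\p_\vs+Q+Z(\vs)$ on
$L^2(S^1,\mathbb C^n)\oplus\R$, where $Q=i\p_t\oplus0$ is self-adjoint and $Z$ is bounded. By
the Agmon--Nirenberg theorem \cite{AN}, a solution of such an equation, or of its adjoint,
vanishes identically if it vanishes at one time. Now vary $P$ by perturbations supported in
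$0\le s\le1$ and $\rho\le\rho_0$. Since $\rho\circ v<\rho_0$, these variations realize every
compactly supported section along $w|_{(0,1)}$. A cokernel element annihilating them vanishes
for $0<s<1$, and hence everywhere. The argument also applies when the asymptotic limits are
kept fixed. So the universal space of solutions is a manifold on which the pair of asymptotic
evaluation maps is a submersion. The Sard--Smale theorem gives the claim, and likewise its
analogue for one-parameter families of data.

\textbf{Step 2:} \emph{The chain map.}
The action increases along autonomous cascades. Hence, by \eqref{eq:mono}, if
$\NN_\dd(z_-,z_+)$ is nonempty, then
\begin{equation}\label{eq:filt}
\arsinh\A_{r(-\infty)}(z_-)\le\arsinh\A_{r(+\infty)}(z_+)+D .
\end{equation}
For the same reason, the actions of all cascades lie in an interval determined by $z_\pm$. By
Proposition~\ref{prop:compact} and (F2), the space $\NN_\dd(z_-,z_+)$ is compact up to
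breaking. Breaking and gluing occur along necks on which $m=1$ and $P=0$, so that the equation
there is the usual one. Away from the necks, gluing uses only the smoothness of the equation
and the surjectivity of its linearization. Thus (F3) applies.

Take a generic $\dd$ with $r(+\infty)=0$ and $r(-\infty)=1$, and put
\[
\Psi z_+=\sum_{\mu(z_-)=\mu(z_+)}\#_2\,\NN_\dd(z_-,z_+)\,z_- .
\]
Apply this formula to a formal sum whose actions are bounded above. By \eqref{eq:filt}, each
$z_-$ receives only finitely many contributions, and the actions in the result are again
bounded above. So $\Psi$ maps $\RFC_*(\Sigma_k,\om_0)$ to $\RFC_*(\Sigma_k,\om_\sigma)$.
Counting the ends of the one-dimensional spaces gives $\p\Psi=\Psi\p$.

\textbf{Step 3:} \emph{The inverse.}
A generic datum $\dd'$ with $r(+\infty)=1$ and $r(-\infty)=0$ gives a chain map $\Psi'$ in the
other direction. For $R\ge R_0$, with $R_0$ large, let $\dd_R$ equal $\dd'(s+R)$ for $s\le0$
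and $\dd(s-R)$ for $s\ge0$. Extend the family over $[0,R_0]$ so that $\dd_0$ is the constant
datum with $r=0$ and $P=0$. To do this, scale $r$ and $P$ to zero and use that the cylindrical
structures form a contractible space. The datum $\dd_0$ is regular. It induces the identity,
because for an autonomous equation only the constant trajectories are rigid. By Step~1, a
generic perturbation of $P$ which tends to zero as $R\to0$ and as $R\to\infty$ makes the
parametrized moduli spaces regular.

For every $R$, the supports of $\dot r$ and $P$ lie in two intervals of fixed length. So the
family $(\dd_R)$ is bounded, and Proposition~\ref{prop:compact} and \eqref{eq:filt} hold
uniformly in $R$. Counting the pairs $(R,w)$ with $w\in\NN_{\dd_R}(z_-,z_+)$ and
$\mu(z_-)=\mu(z_+)+1$ therefore defines an operator $T$ of degree one on
$\RFC_*(\Sigma_k,\om_0)$. The ends of the one-dimensional parametrized spaces occur at $R=0$,
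at $R=\infty$, and where an autonomous trajectory breaks off. They give
\[
\Psi'\Psi-\mathrm{id}=\p T+T\p .
\]
Exchanging $\dd$ and $\dd'$ shows that $\Psi\Psi'$ is chain homotopic to the identity as well.
Hence $\Psi$ induces an isomorphism on homology.
\end{proof}

\begin{Rmk}
All maps and homotopies above count cylinders, so the theorem also holds in each free homotopy
class separately. One may prefer to read trajectories from $s=-\infty$ to $s=+\infty$ and to
use sums whose actions are bounded below, so that $\p$ raises the action as in \cite{BF}. The
same proof applies, since \eqref{eq:filt} can be read in either direction.
\end{Rmk}

\end{document}
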